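\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\quot}{/\!\!/}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\gggg}{\mathfrak{g}}
\newcommand{\qqq}{\mathfrak{q}}
\newcommand{\uuu}{\mathfrak{u}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\divv}{\operatorname{div}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{question}[subsection]{Question}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{lemma1}[subsubsection]{Lemma}
\newtheorem{corollary1}[subsubsection]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{definition1}[subsubsection]{Definition}
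\newtheorem{example}[subsection]{Example}

\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[On Quotients by Reductive Groups]
{On Quotients by Reductive Groups:\\
Multiplicities of Invariants and Platonic Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let a complex reductive group $G$ act on a smooth affine variety $X$.
For a prime divisor $D\subset X\quot G$ let $e_D$ be the multiplicity
of its preimage along a general closed orbit over $D$.
We prove that the pair $(X\quot G,\sum(1-1/e_D)D)$ is of klt type.
We also prove that if a parabolic subgroup of a connected reductive
group has an orbit of codimension one in a representation, then its
algebra of semi-invariants is either free or defined by one relation,
a sum of three monomials whose degrees form a platonic triple.
\end{abstract}

\maketitle

\section*{Introduction}
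Let $V$ be a finite-dimensional representation of a connected
reductive group $G$ over $\CC$ and let $P\subset G$ be a parabolic
subgroup, possibly equal to $G$. The $P$-semi-invariant polynomials
on $V$ span the algebra
$$
\SI(V,P)=\CC[V]^{[P,P]}.
$$
If $P$ has an open orbit, then this is a polynomial algebra
(see \cite{SK}). We are interested in the next case, where $P$ has an
orbit of codimension one. For $P=G$ it includes the representation
spaces of quivers whose dimension vector is an isotropic Schur root.
For a Borel subgroup it is the case of representations of complexity
one, and $\SI(V,P)$ is then the algebra of covariants.

\begin{definition}\label{platonic}
A {\it platonic hypersurface} is an algebra
$$
\CC[T_1,\dots,T_n]/(M_1+M_2+M_3),
$$
where $M_1,M_2,M_3$ are monomials in pairwise disjoint sets of
variables whose total degrees $p_1,p_2,p_3\ge 2$ satisfy
$1/p_1+1/p_2+1/p_3>1$. So, up to order, the degrees are $(2,2,p)$,
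$(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Some variables may be absent from
the relation.
\end{definition}

\begin{question}\label{q1}
Suppose that $P$ has an orbit of codimension one in $V$.
Is $\SI(V,P)$ always a polynomial algebra or a platonic hypersurface?
\end{question}

For quivers the answer is affirmative. This is due to Skowro\'nski
and Weyman \cite{SW} for Euclidean quivers and to Paquette and Weyman
\cite{PW} for arbitrary isotropic Schur roots. Both proofs depend on
the representation theory of quivers. Ponomareva \cite{Po} obtained a
similar result for double flag varieties from their classification.
The general methods give only a complete intersection
\cite{Pa}, \cite{HHS}, \cite{PPW}. They use the factoriality of
$\CC[V]$ and cannot bound the number of relations, which may be
arbitrarily large when $V$ is replaced by a factorial variety.

For $P=G$, Question \ref{q1} reduces to the two-dimensional case of a
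question on the singularities of quotients.

\begin{definition}\label{def-e}
Let a reductive group $G$, not necessarily connected, act on a smooth
affine variety $X$, and let $\pi\colon X\to Y=X\quot G$ be the
quotient. For a prime divisor $D\subset Y$ take a general point
$y\in D$ and a local equation $t$ of $D$ at $y$. Put
$$
e_D:=\max_{x\in\pi^{-1}(y)}\mult_x(\pi^*t),\qquad
\Delta_X:=\sum_D\Bigl(1-\frac1{e_D}\Bigr)D .
$$
We call $\Delta_X$ the {\it multiplicity divisor} of the action.
\end{definition}

\begin{question}\label{q2}
Is the pair $(Y,\Delta_X)$ always of klt type?
\end{question}

The variety $Y$ has rational singularities by Boutot \cite{Bou}. It
is of klt type by Braun, Greb, Langlois and Moraga \cite{BGLM}, and
Zhuang \cite{Zh} extended this to pure subrings. These theorems do
not involve $\Delta_X$. They allow $X$ to have klt singularities, and
in that generality the answer to Question \ref{q2} is negative
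(Example \ref{singular}). If $G$ is finite, then $\Delta_X$ is the
branch divisor and the answer is classical. For a polar
representation \cite{DK} one can replace $G$ by its Weyl group. In
general there is no such finite group at hand, and $e_D$ can be large
even when $\pi^*D$ is reduced and $(X,\pi^*D)$ is log canonical
(Example \ref{det}).

We answer both questions affirmatively (Theorems \ref{main} and
\ref{main-si}). We do not know of a printed statement of either
question in this generality. Among the consequences is that a
representation with two-dimensional quotient always has a Weyl group:
there is a finite group $W\subset GL(2,\CC)$ such that
$V\quot G\simeq\CC^2/W$ and $\Delta_V$ is the branch divisor
(Corollary \ref{weyl}). Without the statement on $\Delta_V$ this is
Wall's conjecture, proved by Gurjar \cite{Gu}.

Both proofs use the dual invariant $f^*$ from Sato's theory of
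prehomogeneous vector spaces \cite{SK}. The symbol of the operator
$f^*(\partial)$ is a non-zero tensor of negative weight on the
quotient. The main point is that this tensor remains regular after
extracting a root of order $e_D$ along each $D$. The principle that
differential operators of negative degree on a cone force positivity
of a tangent bundle is known from \cite{BGG} and \cite{Ma}. Here it
is applied through a theorem of Campana and P\u aun \cite{CP}. For
parabolic subgroups we also use the local structure theorem of
\cite{BLV}, in the moment map form given in \cite{Kn}.

\section{Preliminary results}

We work over $\CC$ and use the terminology of \cite{KM} for
singularities of pairs. If $q\colon Z\to Y$ is a finite surjective
morphism of normal varieties and $K_Z+\Delta_Z=q^*(K_Y+\Delta)$, then
$(Z,\Delta_Z)$ is klt (respectively, log canonical) if and only if
$(Y,\Delta)$ is \cite[Proposition 5.20]{KM}. Negative coefficients
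are allowed here. Recall also that the quotient map of an affine
variety by a reductive group takes closed invariant sets to closed
sets, and that each of its fibers contains exactly one closed orbit.

\begin{theorem}[{\cite{Lu}}]\label{luna}
Let a reductive group $G$ act on a smooth affine variety $X$ and let
$x\in X$ have a closed orbit. Then $H=G_x$ is reductive. Put
$N=T_xX/T_x(Gx)$. There are a smooth affine locally closed $H$-stable
subvariety $S\ni x$ and an $H$-equivariant morphism $S\to N$,
$x\mapsto0$, such that $Y_1=S\quot H$ is \'etale over $X\quot G$ and
over $N\quot H$, and
$$
G\times^HS\simeq X\times_{X\quot G}Y_1,\qquad
S\simeq N\times_{N\quot H}Y_1 .
$$
\end{theorem}

\subsection{Pairs of klt type.}\label{klt-type}
Let $Y$ be a normal variety and $\Delta$ an effective $\QQ$-divisor
on it. Consider the $\OOO_Y$-algebra
$$
\mathcal R=\bigoplus_{k\ge0}\OOO_Y(\lfloor-k(K_Y+\Delta)\rfloor).
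$$
It is finitely generated as soon as one of its Veronese subalgebras
is. In this case $Y'=\Proj_Y\mathcal R$ is normal and $Y'\to Y$ is a
projective birational morphism that contracts no divisor. Moreover
$-(K_{Y'}+\Delta')$ is $\QQ$-Cartier and relatively ample, where
$\Delta'$ is the proper transform of $\Delta$ \cite[Lemma 6.2]{KM}.

\begin{definition1}
The pair $(Y,\Delta)$ is {\it of klt type} if $\mathcal R$ is
finitely generated and $(Y',\Delta')$ is klt.
\end{definition1}

This property is local in the \'etale topology and is preserved by
taking a product with an affine space. When $K_Y+\Delta$ is
$\QQ$-Cartier it just means that $(Y,\Delta)$ is klt. For affine $Y$
it implies the usual condition that $(Y,\Delta+B)$ is klt for some
$B\ge0$. Indeed, one takes for $kB$ the image of a general member of
$|-k(K_{Y'}+\Delta')|$, with $k$ large and divisible.

\begin{theorem}[{\cite[Theorem 1.3]{CP}}]\label{cp}
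Let $M$ be a smooth projective variety and $E$ a reduced simple
normal crossing divisor such that $K_M+E$ is pseudo-effective. Then,
for every $r\ge1$, every torsion-free coherent quotient of
$\Omega^1_M(\log E)^{\otimes r}$ has pseudo-effective determinant.
\end{theorem}

The next theorem is needed only for Corollary \ref{weyl}.

\begin{theorem}[{\cite{Br}}]\label{braun}
The smooth locus of a small conical neighborhood of a klt singularity
has finite fundamental group.
\end{theorem}

\begin{definition}
A {\it cone} is a normal affine variety $Z$ with a grading
$\CC[Z]=\bigoplus_{k\ge0}A_k$ such that $A_0=\CC$. It carries an
action of $\CC^*$ with a unique fixed point, the {\it vertex} $o$.
A tensor on $Z_{\reg}$ has {\it weight} $k$ if pulling back by
$\tau\in\CC^*$ multiplies it by $\tau^k$. Elements of $A_k$ have
weight $k$.
\end{definition}

\subsection{Construction (index one cover).}\label{cover}
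Let $Y$ be a cone and let $\Delta=\sum(1-1/e_D)D$ be
$\CC^*$-invariant, where the $e_D$ are positive integers. Suppose
that $m(K_Y+\Delta)$ is a Cartier divisor for some $m>0$. Its
sections form a graded projective module of rank one, so this module
has a homogeneous generator. Write the generator as
$\varphi\,\theta^{\otimes m}$, where $\theta$ is a homogeneous
rational volume form and $\varphi$ is a homogeneous rational
function. Then
$$
\divv\varphi=-m(\divv\theta+\Delta).
$$
Let $q\colon Z\to Y$ be the normalization of $Y$ in the field
$\CC(Y)(\varphi^{1/m})$. This is a cyclic cover. Its ramification
index over $D$ is the denominator of $\ord_D(\varphi)/m$, which is
$e_D$. Hence $K_Z=q^*(K_Y+\Delta)$, and
$\eta=\varphi^{1/m}q^*\theta$ generates $\omega_Z$. After all degrees
are multiplied by $m$, the grading extends to $\CC[Z]$. Thus $Z$ is a
cone and $\eta$ is homogeneous.

\section{The local invariant $e_D$}

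\subsection{}
We keep the notation of Definition \ref{def-e}. Over an open set on
which $t$ is an equation of $D$, the sets $\{\mult_x\pi^*t\ge k\}$
are closed and $G$-stable, so their images are closed. Therefore the
maximum in \ref{def-e} is constant on a dense open subset of $D$, and
it is attained on the closed orbit. By generic smoothness, $e_D=1$
for all but finitely many $D$.

\begin{lemma}\label{etale}
In the notation of \textup{\ref{luna}}, the divisors $\Delta_X$ and
$\Delta_N$ have the same pull-back to $Y_1$.
\end{lemma}
\begin{proof}
Under an \'etale map a local equation of a prime divisor pulls back
to a local equation of each component of its preimage, at a general
point of that component. The multiplicity of a function does not
change under smooth pull-back. In particular, a $G$-invariant
function on $G\times^HS$ has the same multiplicity at $[g,s]$ as its
restriction to $S$ has at $s$. So the two isomorphisms in \ref{luna}
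show that both pull-backs are equal to $\Delta_S$.
\end{proof}

\begin{corollary1}\label{slice-degree}
One has $e_D\ge2$ if and only if $D$ is the closure of a Luna stratum
of codimension one. In this case write the slice representation as
$N=N^H\oplus N'$. Then $\CC[N']^H=\CC[f]$ for a form $f$, and
$e_D=\deg f$.
\end{corollary1}
\begin{proof}
Consider the slice at a general point of $D$. The stratum through
this point corresponds to $N^H\times\{0\}\subset N^H\times N'\quot H$
and has codimension at most one. If $N'\quot H$ is a point, then
$N\to N\quot H$ is a linear projection and $e_D=1$. Otherwise
$N'\quot H$ is a one-dimensional cone, so $\CC[N']^H=\CC[f]$ with
$\deg f\ge2$, and $D$ corresponds to $\{f=0\}$.
\end{proof}

\begin{example}\label{det}
Let the diagonal torus of $SL(n,\CC)$ act on $\CC^n$. The quotient
map is $x_1\cdots x_n\colon\CC^n\to\CC$. Its zero fiber is a reduced
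normal crossing divisor, and $e_{\{0\}}=n$. Likewise $e_{\{0\}}=n$
for the action of $SL(n,\CC)$ on $n\times n$ matrices by left
multiplication, where the quotient map is the determinant.
\end{example}

\subsection{Dual polynomials.}\label{dual}
Let $V$ be a vector space with a Hermitian inner product
$\langle\ ,\ \rangle$, linear in the first argument. For a non-zero
form $f$ of degree $r>0$ on $V$ define a form $f^*$ of degree $r$ on
$V^*$ by
$$
f^*(\langle\,\cdot\,,v\rangle)=\overline{f(v)} .
$$
If $g$ is unitary and $f(gv)=cf(v)$ for all $v$, then
$f^*(g\xi)=c^{-1}f^*(\xi)$ for all $\xi$. The following fact is
standard in the theory of prehomogeneous vector spaces.

\begin{lemma1}\label{sato}
Let $v$ be a point of the unit sphere at which $|f|$ is maximal. Then
$df_v=rf(v)\langle\,\cdot\,,v\rangle$. In particular,
$f^*(df_v)\ne0$.
\end{lemma1}
\begin{proof}
For a unit vector $u\perp v$ and $z\in\CC$ we have
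$|f(v+zu)|\le|f(v)|(1+|z|^2)^{r/2}$. Hence $df_v(u)=0$. Euler's
formula gives $df_v(v)=rf(v)$. This proves the first claim, and then
$f^*(df_v)=(rf(v))^r\,\overline{f(v)}\ne0$.
\end{proof}

\begin{proposition}\label{tensor}
Let $V$ be a representation of a reductive group $G$. Suppose that
$Y=V\quot G$ is not a point and that $K_Y+\Delta_V$ is $\QQ$-Cartier.
Let $Z\to Y$ be the cover \textup{\ref{cover}} of $(Y,\Delta_V)$.
Then for some $r>0$ there is a non-zero section of $T_Z^{\otimes r}$
over $Z_{\reg}$ of negative weight.
\end{proposition}
\begin{proof}
Note that $Y$ is a cone and that $\Delta_V$ is $\CC^*$-invariant.
Choose an inner product invariant under a maximal compact subgroup of
$G$, and a non-zero invariant form $f$ of degree $r>0$. Then $f^*$ is
$G$-invariant. We regard it as a symmetric $r$-linear form on $V^*$.
For $g_1,\dots,g_r\in\CC[V]^G$ the polynomial
$$
\Phi(g_1,\dots,g_r):=f^*(dg_1,\dots,dg_r)
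$$
is again invariant, and $\Phi$ is a derivation in each argument. So
$\Phi$ is a section of $T_Y^{\otimes r}$ over $Y_{\reg}$. It has
weight $-r$, and $\Phi(f,\dots,f)\ne0$ by Lemma \ref{sato}.

The tensor $\Phi$ lifts to a rational tensor on $Z$. It remains to
check that the lift has no pole over a component $D$ of $\Delta_V$.
Put $e=e_D$. Take \'etale coordinates $t,y_2,\dots,y_n$ on an open
set meeting $D$, where $D=\{t=0\}$. Let $\phi$ be a non-zero
coefficient of $\Phi$ in these coordinates, and let $j$ be the number
of factors $\partial/\partial t$ in the corresponding term. Write
$\phi=t^i\phi_0$ with $\phi_0|_D\ne0$. Choose a general point
$y\in D$, so that $\phi_0(y)\ne0$, and a point $v$ over $y$ with
$\mult_v\pi^*t=e$. Then $\mult_v\pi^*\phi=ie$. On the other hand,
$\pi^*\phi$ is obtained by substituting $d(\pi^*t)$ in $j$ arguments
of $f^*$ and regular $1$-forms in the others. Hence
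$$
ie\ge j(e-1).
$$
Over $y$ there are analytic coordinates $s,y_2,\dots,y_n$ on $Z$ with
$t=s^e$. Since
$\partial/\partial t=e^{-1}s^{1-e}\,\partial/\partial s$, our term
has order $ie-j(e-1)\ge0$ in $s$.
\end{proof}

\section{Lemmas on cones and pencils}

\begin{lemma}\label{cone}
Let $Z$ be a cone of dimension $n\ge2$ such that $\omega_Z$ has a
homogeneous generator $\eta$ and $Z\setminus\{o\}$ is klt. Suppose
that $T_Z^{\otimes r}$ has a non-zero section $\Phi$ of negative
weight over $Z_{\reg}$. Then $Z$ is klt.
\end{lemma}
\begin{proof}
Let $\CC^*$ act on $(Z\setminus\{o\})\times\PP^1$ by
$\tau(z,u)=(\tau z,\tau^{-1}u)$, and let $M$ be the quotient. It is a
normal projective variety, namely the weighted blow-up of the vertex
in the projective closure of $Z$. The map $(z,u)\mapsto uz$
identifies $Z\setminus\{o\}$ with the complement of
$E=E_0+E_\infty$, where $E_0$ and $E_\infty$ are the prime divisors
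$u=0$ and $u=\infty$. The morphism $M\setminus E_\infty\to Z$ is
proper.

For a non-zero homogeneous function $f$ of degree $k>0$ put
$F=\{f=1\}\subset Z$. The map $F\times\CC^*\to\{f\ne0\}$ is finite
and \'etale, so $F$ is klt. The variety $M$ is covered by the open
sets $(F\times\PP^1)/\mu_k$, and the quotient maps by $\mu_k$ are
unramified outside $E$. It follows that $(M,E)$ is log canonical, and
that at general points of $E$ the logarithmic cotangent bundle pulls
back to that of $(F\times\PP^1,F\times\{0,\infty\})$. A tensor of
weight zero on $Z_{\reg}$ becomes on $F_{\reg}\times\CC^*$ a sum of
products of tensors on $F_{\reg}$ with $du/u$ and
$u\,\partial/\partial u$. So it is logarithmic at general points of
$E$.

Let $w$ be the weight of $\eta$. The pull-back of $\eta$ to
$F\times\CC$ is $u^{w-1}du\wedge\eta_F$, where $\eta_F$ generates
$\omega_F$. Thus the crepant pull-back of $(Z,0)$ is the pair
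$(F\times\CC,\,(1-w)\,F\times\{0\})$. If $w>0$, then all these pairs
are klt, and so is $Z$.

Suppose that $w\le0$, and fix $f$ as above. There are integers
$i\ge0$ and $j,m,s>0$ such that
$$
\eta_0=f^i\eta^{\otimes m}\qquad\text{and}\qquad
\Phi_0=f^j\Phi^{\otimes s}
$$
have weight zero. Then $\eta_0$ is a non-zero section of $m(K_M+E)$.
Let $g\colon\tilde M\to M$ be a log resolution, and let $\tilde E$ be
the reduced sum of the proper transform of $E$ and all exceptional
divisors. Since $(M,E)$ is log canonical,
$K_{\tilde M}+\tilde E\ge g^*(K_M+E)$. So $K_{\tilde M}+\tilde E$ is
pseudo-effective.

As $n\ge2$, the function $f$ vanishes on some prime divisor of
$Z\setminus\{o\}$. Let $\Gamma\subset\tilde M$ be the corresponding
prime divisor. The tensor $\Phi_0$ defines a non-zero homomorphism
$$
\Omega^1_{\tilde M}(\log\tilde E)^{\otimes rs}\longrightarrow
\OOO_{\tilde M}(A-\Gamma)
$$
for some $g$-exceptional divisor $A$. By Theorem \ref{cp}, applied to
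the image, $A-\Gamma$ is pseudo-effective. But
$(A-\Gamma)\cdot(g^*H)^{n-1}<0$ for an ample divisor $H$ on $M$.
This contradiction shows that $w>0$.
\end{proof}

\subsection{Pencils of semi-invariants.}\label{pencil}
Let $V$ be a representation of a connected reductive group $G$ and
let $P\subset G$ be a parabolic subgroup. A polynomial $g$ is a
semi-invariant {\it with character} $\lambda$ if
$g(pv)=\lambda(p)g(v)$ for all $p\in P$. In the rest of this section
$a$ and $b$ are coprime forms of degree $r>0$ that are
semi-invariants with the same character $\lambda$. We assume:
\begin{itemize}
\item[$(*)$] for every $k\ge0$, each semi-invariant with character
$\lambda^k$ is a binary form of degree $k$ in $a$ and $b$.
\end{itemize}
A {\it member} of the pencil is a non-zero linear combination $l$ of
$a$ and $b$. Non-proportional members are coprime. Denote by $p(l)$
the number of irreducible factors of $l$, counted with
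multiplicities. Denote by $e(l)$ the largest multiplicity of $l$ at a
point outside $\{a=b=0\}$.

\subsection{Construction, \cite{BLV}, \cite{Kn}.}\label{moment}
All members are highest weight vectors of the same weight in
$\CC[V]$. So the lines spanned by them have the same stabilizer
$Q\supset P$, and $Q$ acts on these lines by one character, which we
still call $\lambda$. Let $Q=U\rtimes L$ be a Levi decomposition and
let $\gggg=\uuu^-\oplus\mathfrak l\oplus\uuu$ be the corresponding
decomposition of the Lie algebra. Extend $d\lambda|_{\mathfrak l}$ by
zero on $\uuu^-\oplus\uuu$ to an element $\lambda_0\in\gggg^*$. The
stabilizer of $\lambda_0$ in $G$ is $L$. The orbit $U\lambda_0$ is
closed, lies in $\lambda_0+\qqq^\perp$, and has the same dimension as
this affine space. Hence there is an isomorphism of varieties
$$
\nu\colon\lambda_0+\qqq^\perp\longrightarrow U,\qquad
\nu(x)\lambda_0=x .
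$$
Let $\mu\colon V\times V^*\to\gggg^*$ be the moment map,
$\mu(v,\xi)(z)=\xi(zv)$. For $v\in V$ and $\alpha,\beta\in\CC$ put
$$
\xi=\alpha\,da_v+\beta\,db_v,\qquad
h=\alpha\,a(v)+\beta\,b(v)=\xi(v)/r .
$$
For $z\in\qqq$ we have $\xi(zv)=h\,\lambda_0(z)$. So if $h\ne0$, then
$\mu(v,\xi)/h\in\lambda_0+\qqq^\perp$. When $v$ is replaced by $qv$
with $q\in Q$, these objects change as follows:
\begin{equation}\label{change}
\xi\mapsto\lambda(q)\,q\xi,\qquad h\mapsto\lambda(q)h,\qquad
\mu/h\mapsto q(\mu/h).
\end{equation}

\begin{lemma}\label{factors}
For every member $l$ one has $e(l)\ge p(l)$.
\end{lemma}
\begin{proof}
Take a member $m$ not proportional to $l$ and put $V_m=\{m\ne0\}$.
By \eqref{change} the map
$$
V_m\longrightarrow\lambda_0+\qqq^\perp,\qquad
v\mapsto\mu(v,dm_v)/m(v)
$$
is $Q$-equivariant. Its fiber $\Sigma$ over $\lambda_0$ is therefore
an affine $L$-variety with $U\times\Sigma\simeq V_m$. By $(*)$,
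$$
\CC[\Sigma]^L=\CC[V_m]^Q=\CC[l/m].
$$
Let $t$ be an irreducible factor of $l$. It is a $Q$-semi-invariant,
because $Q$ is connected. It does not divide $m$, so it has a zero on
$V_m$, and hence on $\Sigma$. Thus $\{t=0\}\cap\Sigma$ is a non-empty
closed $L$-stable subset of the fiber $\{l/m=0\}$ of
$\Sigma\to\Sigma\quot L$. It contains the unique closed orbit of that
fiber. So all irreducible factors of $l$ vanish on this orbit.
\end{proof}

\begin{lemma}\label{inequality}
For any pairwise non-proportional members $l_1,\dots,l_k$ one has
$$
\sum_{i=1}^k\Bigl(1-\frac1{e(l_i)}\Bigr)<2 .
$$
\end{lemma}
\begin{proof}
Choose a maximal compact subgroup of $G$ that contains a maximal
compact subgroup of $L$, and an inner product on $V$ invariant under
it. Then taking adjoints interchanges the images of $\uuu$ and
$\uuu^-$ in $\operatorname{End}V$. By \ref{dual},
$a^*(g\xi)=\lambda(g)^{-1}a^*(\xi)$ for all $g\in L$.

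The function $a^*(\nu(x)^{-1}\xi)$ on
$(\lambda_0+\qqq^\perp)\times V^*$ extends to a polynomial on
$\gggg^*\times V^*$ that is homogeneous of degree $r$ in $\xi$. Let
$s$ be the degree of this polynomial in $x$. Substitute
$x=\mu(v,\xi)/h$, where $h=\xi(v)/r$, and multiply by $h^s$. The
result is a polynomial $F(v,\xi)$ on $V\times V^*$, homogeneous of
degree $n=r+s$ in $\xi$. Put
$$
R(v;\alpha,\beta)=F(v,\ \alpha\,da_v+\beta\,db_v).
$$
In the notation of \ref{moment}, for $h\ne0$ we have
$$
R=h^s\,a^*\bigl(\nu(\mu/h)^{-1}\xi\bigr).
$$

We claim that $R\ne0$. Take $(\alpha,\beta)=(1,0)$ and a point $v$ as
in Lemma \ref{sato} for the form $a$. Then $\mu/h$ is the functional
$z\mapsto r\langle zv,v\rangle$. It vanishes on $\uuu$, hence also on
$\uuu^-$. Therefore $\mu/h=\lambda_0$ and $R=a(v)^sa^*(da_v)\ne0$.

If $q=ug$ with $u\in U$ and $g\in L$, then $\nu(qx)=q\,\nu(x)g^{-1}$.
Together with \eqref{change} this gives
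$$
R(qv;\alpha,\beta)=\lambda(q)^{s+r-1}R(v;\alpha,\beta).
$$
By $(*)$ we may thus regard $R$ as a polynomial in four independent
variables $(a,b;\alpha,\beta)$, of bidegree $(n-1,n)$. Write
$R=h^cR_1$, where $h=\alpha a+\beta b$ does not divide $R_1$. Then
$c\le n-1$. The curve $\{h=0\}\subset\PP^1\times\PP^1$ is irreducible
and is parametrized by $(\alpha,\beta)=(b,-a)$. So
$$
\psi(a,b):=R_1(a,b;b,-a)
$$
is a non-zero binary form of degree $2(n-c)-1$.

Now fix a member $l$ and put $e=e(l)$, $\delta=1-1/e$. Complete $l$
to a basis $l,m$ of the pencil, and define coordinates $\rho,\sigma$
by $h=\rho l+\sigma m$. Then
$$
R=F(v,\rho\,dl_v+\sigma\,dm_v)
=\sum_{j=0}^n\phi_j(l,m)\,\rho^j\sigma^{n-j}.
$$
Take $v$ with $m(v)\ne0$ and $\mult_vl=e$. As a function on $V$, the
coefficient $\phi_j$ lies in the $j$-th power of the ideal generated
by the partial derivatives of $l$. So $\mult_v\phi_j\ge j(e-1)$. If
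$\phi_j\ne0$ and $l^i$ is the largest power of $l$ dividing this
binary form, then $\mult_v\phi_j=ie$. Hence $i\ge j\delta$.

Consider the monomial valuation $w$ on $\CC[l,m,\rho,\sigma]$ with
$$
w(l)=1,\qquad w(\sigma)=\delta,\qquad w(m)=w(\rho)=0 .
$$
We have shown that $w(R)\ge n\delta$. Since $w(h)=\delta$, we get
$w(R_1)\ge(n-c)\delta$. Up to a constant factor, $\psi$ is obtained
from $R_1$ by the substitution $(\rho,\sigma)=(m,-l)$, which does not
decrease $w$. So $\psi$ vanishes to order at least $(n-c)\delta$ at
$l=0$. Summing over $l_1,\dots,l_k$ we obtain
$$
(n-c)\sum_{i=1}^k\Bigl(1-\frac1{e(l_i)}\Bigr)\le\deg\psi=2(n-c)-1 .
$$
As $n-c>0$, the lemma follows.
\end{proof}

\section{The main results}

\begin{theorem}\label{main}
Let a reductive group $G$ act on a smooth affine variety $X$. Then
the pair $(X\quot G,\Delta_X)$ is of klt type. In particular, it is
klt whenever $K_{X\quot G}+\Delta_X$ is $\QQ$-Cartier.
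\end{theorem}

\begin{corollary1}\label{weyl}
Let $V$ be a representation of a reductive group $G$ and put
$Y=V\quot G$. Suppose that $K_Y+\Delta_V$ is $\QQ$-Cartier. This is
automatic if $G^0$ is semisimple, if $Y$ is smooth, or if
$\dim Y=2$. Then there are a klt cone $C$ with simply connected
smooth locus and a finite group $W$ acting on $C$ such that
\begin{itemize}
\item[{\rm(i)}] $Y\simeq C/W$, and the ramification index of $C\to Y$
over every prime divisor $D$ is $e_D$;
\item[{\rm(ii)}] if $\dim Y=2$, then $C\simeq\CC^2$ and $W$ acts
linearly.
\end{itemize}
\end{corollary1}

\begin{corollary1}\label{coregular}
If $\CC[V]^G$ is a polynomial algebra in $n\ge1$ variables, then
$$
\sum_D\Bigl(1-\frac1{e_D}\Bigr)\mult_0D<n .
$$
In particular, $V\quot G$ has at most $2n-1$ Luna strata of
codimension one.
\end{corollary1}

\begin{theorem}\label{main-si}
Let $V$ be a representation of a connected reductive group $G$, and
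let $P\subset G$ be a parabolic subgroup with an orbit of codimension
one in $V$. Then $\SI(V,P)$ is a polynomial algebra or a platonic
hypersurface.
\end{theorem}

\begin{remark}
The group $W$ of \ref{weyl} is the orbifold fundamental group of
$(Y,\Delta_V)$ with a closed subset of codimension two removed. So it
is determined by the representation. For a finite group
$G\subset GL(V)$ one gets $C=V$ and $W=G$. A Cartan subspace of a
polar representation lies in a slice at each of its points
\cite{DK}, so by \ref{slice-degree} it has ramification index $e_D$
over $D$. Hence in the polar case $C$ and $W$ are the Cartan subspace
and the Weyl group.
\end{remark}

The following examples show that no triple in Definition
\ref{platonic} can be omitted and that the monomials need not be
square-free.

\begin{example}\label{quivers}
Let $V$ be the space of $p$-tuples $(A_1,\dots,A_p)$ of $2\times2$
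matrices, $p\ge2$. Let $G$ consist of the tuples $(g_0,\dots,g_p)$ of
invertible matrices with $g_0$ and $g_p$ diagonal, acting by
$A_i\mapsto g_{i-1}A_ig_i^{-1}$. General orbits have codimension one.
The algebra $\SI(V,G)$ is generated by the entries $x_{ij}$ of
$A_1\cdots A_p$ and the determinants $z_i=\det A_i$, with the
relation
$$
x_{11}x_{22}-x_{12}x_{21}=z_1\cdots z_p .
$$
This is the minimal imaginary root of a quiver of type
$\tilde D_{p+2}$, and it gives the triple $(2,2,p)$. The quivers
$\tilde E_6$, $\tilde E_7$, $\tilde E_8$ give $(2,3,3)$, $(2,3,4)$,
$(2,3,5)$; see \cite{SW}.
\end{example}

\begin{example}
Let $V$ be the space of binary cubic forms and let $P$ be a Borel
subgroup of $GL(2,\CC)$. The algebra of covariants is generated by
the form $f$, its Hessian $H$, the Jacobian $J$ of $f$ and $H$, and
the discriminant $D$. With a suitable normalization the classical
syzygy is $J^2+H^3+Df^2=0$. Its triple is $(2,3,3)$.
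\end{example}

\subsection{Proof of Theorem \ref{main}.}
We use induction on the dimension of $G$ and, for a fixed dimension,
on the number of components. The theorem is clear for the trivial
group. Assume it for all proper reductive subgroups of $G$. By
Theorem \ref{luna} and Lemma \ref{etale} we then know the following.
\begin{itemize}
\item[$(**)$] For every smooth affine $G$-variety $X$, the pair
$(X\quot G,\Delta_X)$ is of klt type near each point that is not the
image of a fixed point of $G$.
\end{itemize}
At a fixed point the slice representation is $N=N^G\oplus V$ with
$V^G=0$, and $(N\quot G,\Delta_N)$ is the product of $N^G$ and
$(V\quot G,\Delta_V)$. So it is enough to treat a representation $V$
with $V^G=0$. Write $\pi\colon V\to Y$ for its quotient map and put
$$
\Delta=\Delta_V,\qquad V^\circ=\pi^{-1}(Y_{\reg}).
$$
If $\dim Y\le1$, then $Y$ is smooth and $(Y,\Delta)$ is klt, because
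the coefficients of $\Delta$ are less than one. Let $\dim Y\ge2$.

\subsubsection{Case where $V\setminus V^\circ$ contains a divisor.}
Let $E$ be the union of all prime divisors contained in
$V\setminus V^\circ$. It is stable under $G$ and under scalars, so
$0\in E$. Hence $X=V\setminus E$ is a smooth affine $G$-variety
without fixed points. Since $V^\circ\subset X$ and $Y$ is normal,
$$
\CC[Y]\subset\CC[X]^G\subset\CC[V^\circ]^G=\CC[Y_{\reg}]=\CC[Y].
$$
Thus $X\quot G=Y$. The two quotient maps agree over $Y_{\reg}$, so
$\Delta_X=\Delta$. We conclude by $(**)$.

\subsubsection{}\label{character}
From now on $V\setminus V^\circ$ has codimension at least two. Then
all line bundles on $V^\circ$ are trivial and all invertible
functions on it are constant. Choose $m>0$ such that $m\Delta$ is
integral, and let $\mathcal L$ be the line bundle
$\OOO(-m(K_Y+\Delta))$ on $Y_{\reg}$. The group $G$ acts on a
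trivializing section of $\pi^*\mathcal L$ by a character. Hence there
is a character $\chi$ of $G$ such that
$$
\bigoplus_{k\ge0}H^0(Y_{\reg},\mathcal L^k)=
\bigoplus_{k\ge0}H^0(V^\circ,\pi^*\mathcal L^k)^G\simeq
\bigoplus_{k\ge0}\CC[V]_{\chi^k},
$$
where $\CC[V]_{\chi^k}$ is the space of semi-invariants with
character $\chi^k$. The last algebra is the algebra of invariants of
a representation $V\oplus\CC$, so it is finitely generated. Therefore
the model $(Y',\Delta')$ of \ref{klt-type} exists. It is covered by
the affine open sets $V_s\quot G$, where $V_s=\{s\ne0\}$ and
$0\ne s\in\CC[V]_{\chi^k}$, $k>0$.

Over $Y_{\reg}$ the morphism $Y'\to Y$ is an isomorphism, and there
the quotient map of $V_s$ is the restriction of $\pi$ to the full
preimage of an open set. Since $Y'\to Y$ contracts no divisor,
$\Delta_{V_s}$ is the restriction of $\Delta'$ to $V_s\quot G$.

\subsubsection{Case where $\chi$ has infinite order.}
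Here every $s$ as in \ref{character} vanishes at the origin, so $V_s$
has no fixed points. By $(**)$ the pair $(Y',\Delta')$ is of klt
type. As $K_{Y'}+\Delta'$ is $\QQ$-Cartier, this pair is klt. So
$(Y,\Delta)$ is of klt type.

\subsubsection{Case where $\chi$ has finite order.}
If $\chi^k=1$, then $1\in\CC[V]_{\chi^k}$ gives a nowhere vanishing
section of $\mathcal L^k$. So $K_Y+\Delta$ is $\QQ$-Cartier. By
$(**)$ the pair $(Y,\Delta)$ is klt outside the vertex. Let $Z\to Y$
be the cover \ref{cover}. It is klt outside its vertex, and
$\omega_Z$ has a homogeneous generator. By Proposition \ref{tensor}
and Lemma \ref{cone}, $Z$ is klt. Hence $(Y,\Delta)$ is klt, and the
induction is complete.
\qed

\subsection{Proof of the corollaries.}
If $G^0$ is semisimple, then $V\quot G^0$ is factorial and $Y$ is
$\QQ$-factorial. If $\dim Y=2$, then $Y$ has rational surface
singularities and is again $\QQ$-factorial.

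Now let $K_Y+\Delta_V$ be $\QQ$-Cartier and let $Z\to Y$ be the cover
\ref{cover}. By Theorem \ref{main}, $Z$ is klt. Since $Z$ is a cone,
Theorem \ref{braun} shows that $\pi_1(Z_{\reg})$ is finite. The
universal cover of $Z_{\reg}$ extends to a finite morphism $C\to Z$
with $C$ normal. This morphism is \'etale in codimension one, so $C$
is klt, and $C_{\reg}$ is simply connected. The action of a finite
cover of $\CC^*$ lifts to $C$ and makes it a cone. The automorphisms
of $Z$ over $Y$ also lift to $C$, so $C\to Y$ is a Galois cover. Let
$W$ be its group. The ramification indices are those of $Z\to Y$,
which proves \ref{weyl}(i).

A klt surface singularity is a quotient singularity. So if
$\dim Y=2$, then the cone $C$ is smooth and $\CC[C]$ is a graded
polynomial algebra. The connected group $\CC^*$ normalizes the finite
group $W$, hence commutes with it. A $W$-stable graded complement to
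$\mathfrak m_o^2$ in $\mathfrak m_o$ then linearizes the action. This
proves \ref{weyl}(ii).

In the situation of \ref{coregular} the pair $(\CC^n,\Delta_V)$ is
klt. The order of vanishing at the origin has log discrepancy
$n-\mult_0\Delta_V$, which is therefore positive. The closure of each
stratum of codimension one contains the origin and has coefficient at
least $1/2$ by \ref{slice-degree}.
\qed

\subsection{Proof of Theorem \ref{main-si}.}
Replace $G$ and $P$ by their products with the group of scalars. This
does not change $\SI(V,P)$, and all semi-invariants become
homogeneous. As $P$ is connected, $\SI(V,P)$ is generated by the
irreducible semi-invariants. The field $K=\CC(V)^P$ has transcendence
degree at most one. If $K=\CC$, then non-proportional irreducible
semi-invariants have multiplicatively independent characters. So they
are finite in number and algebraically independent, and $\SI(V,P)$ is
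a polynomial algebra.

\subsubsection{}
Otherwise $K=\CC(a/b)$ with coprime polynomials $a$ and $b$, by
L\"uroth's theorem. Unique factorization shows that $a$ and $b$ are
semi-invariants with the same character $\lambda$. Let $g\ne0$ be a
semi-invariant with character $\lambda^k$. Then $g/b^k\in K$, so
$g=A(a,b)/B(a,b)$ for coprime binary forms with $\deg A-\deg B=k$.
The polynomials $A(a,b)$ and $B(a,b)$ on $V$ are coprime, so $B$ is
constant. Thus condition $(*)$ of \ref{pencil} holds.

Lemmas \ref{factors} and \ref{inequality} now give
\begin{equation}\label{sum}
\sum_{i=1}^k\Bigl(1-\frac1{p(l_i)}\Bigr)<2
\end{equation}
for any pairwise non-proportional members $l_1,\dots,l_k$. So up to
scalars at most three members have $p(l)\ge2$. Choose three pairwise
non-proportional members $l_1,l_2,l_3$ that include all of these, and
scale them so that $l_1+l_2+l_3=0$.

\subsubsection{}
Let $t_1,\dots,t_n$ be, up to scalars, the irreducible factors of
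$l_1l_2l_3$ together with the irreducible semi-invariants that divide
no member. Every non-zero element of $K$ is a constant times a
product of integral powers of members, with exponents adding up to
zero. Hence the semi-invariants of the second kind have independent
characters, and the list is finite. Every other irreducible
semi-invariant is itself a member, so it is a linear combination of
$l_1$ and $l_2$. Therefore the homomorphism
$$
\CC[T_1,\dots,T_n]\longrightarrow\SI(V,P),\qquad T_i\mapsto t_i,
$$
is surjective. After rescaling the $t_i$ we have $l_j=M_j(t)$, where
$M_1,M_2,M_3$ are monomials in disjoint sets of variables and
$\deg M_j=p(l_j)$.

The kernel is graded by the characters of $P$. If two monomials in
the $t_i$ have the same character, then their ratio lies in $K$. By
unique factorization the ratio of the corresponding monomials in the
$T_i$ is $M_1^{k_1}M_2^{k_2}M_3^{k_3}$ with $k_1+k_2+k_3=0$. So a
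homogeneous element of the kernel is the product of a Laurent
monomial and $B(M_1,M_2,M_3)$, where $B$ is a ternary form with
$B(l_1,l_2,l_3)=0$. Since $l_1$ and $l_2$ are algebraically
independent, $B$ is divisible by the sum of its three variables. No
variable $T_i$ divides $M_1+M_2+M_3$, so this trinomial generates the
kernel.

If some $p(l_j)=1$, then the relation eliminates one generator and
$\SI(V,P)$ is a polynomial algebra. Otherwise \eqref{sum} says that
$\SI(V,P)$ is a platonic hypersurface.
\qed

\medskip
We close with two examples on the limits of Theorem \ref{main}.

\begin{example}
Let $V=(\CC^2)^4$ and let $G$ be the product of $SL(2,\CC)$ and the
torus $\{\tau_1\tau_2\tau_3\tau_4=1\}$, which rescales the four
vectors. Put $[ij]=\det(v_i,v_j)$. The invariants are generated by
$[12][34]$, $[13][42]$ and $[14][23]$, whose sum is zero. So
$V\quot G=\CC^2$. Each of these three invariants has multiplicity two
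along a general closed orbit in its zero set, and by Theorem
\ref{main} there is no other line with $e_D\ge2$. Thus
$\Delta_V=\frac12(D_1+D_2+D_3)$ for three lines through the origin,
and the bound $2n-1$ of Corollary \ref{coregular} is attained for
$n=2$. The theorem would be false with $e_D+1$ in place of $e_D$ on
the components of $\Delta_V$.
\end{example}

\begin{example}\label{singular}
The hypersurface
$$
X=\{x_1x_2x_3+y_1y_2y_3+z_1z_2z_3=0\}\subset\CC^9
$$
has rational Gorenstein singularities, so it is klt. Let $G$ be the
diagonal torus that fixes the three monomials. Then $X\quot G=\CC^2$,
and $X$ is smooth over $\CC^2\setminus\{0\}$, so Definition
\ref{def-e} still makes sense. It gives
$\Delta_X=\frac23(D_1+D_2+D_3)$ for three lines through the origin.
The pair $(\CC^2,\Delta_X)$ is not klt. So the smoothness of $X$ in
Theorem \ref{main} cannot be weakened to the klt condition.
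\end{example}

\end{document}
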